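\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\title{Asymptotics for random Young diagrams over a growing alphabet:\\
a short proof through Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{Rem}[theo]{Remark}

\newcommand{\CQFD}{\hfill$\square$}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rit}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\maketitle

\begin{abstract}
Breton and Houdr\'e showed that the top rows of the RSK diagram of a uniform word, of length $n$
over $m$ letters, fluctuate like the top eigenvalues of the GUE when $m\to+\infty$ and
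$m=o(n^{3/10}(\log n)^{-3/5})$. We give a short proof, valid for $m=o(n^{3/10})$.
For a word of Poisson length, the shifted row lengths are exactly distributed as the times at which
the eigenvalues of a growing Wishart matrix cross a fixed level. That matrix is, up to an error of norm $O(m)$,
an affine function of a GUE matrix, and Weyl's inequality concludes.
\\
{\bf AMS Subject Classification.} Primary: 60F05. Secondary: 60B20, 60C05.
\end{abstract}


\section{Introduction and results}

Let $X_1,X_2,\dots$ be independent letters, uniformly distributed on an ordered alphabet of size $m$.
Write $R_n^1\geq\dots\geq R_n^m\geq 0$ for the row lengths of the Young diagram which the
Robinson--Schensted--Knuth (RSK) algorithm builds from $X_1,\dots,X_n$ (see \cite{Fu,Stanley}), and set
$V_k(n,m)=R_n^1+\dots+R_n^k$. In particular, $V_1(n,m)$ is the maximal length of a weakly increasing
subsequence of the word. For fixed $m$, the rescaled rows converge to the spectrum of a traceless matrix from the
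Gaussian Unitary Ensemble (GUE), see \cite{TW01,Johansson}. This note is concerned with $m=m(n)\to+\infty$.

A complex Gaussian variable is called standard when its real and imaginary parts are independent
${\cal N}(0,1/2)$. A GUE matrix is a Hermitian matrix with independent entries on and below the diagonal,
${\cal N}(0,1)$ on it and standard complex Gaussian below it. The limit law is defined by the following classical result
(\cite{TW94}, \cite[Th.~1.4]{Johansson}), where $\Rightarrow$ denotes convergence in law.

\begin{theo}
\label{theo:GUE}
Let $\xi_1\geq\dots\geq\xi_m$ be the eigenvalues of an $m\times m$ GUE matrix. For every $r\geq1$, the vector
$\big(m^{1/6}(\xi_k-2\sqrt m)\big)_{1\leq k\leq r}$ converges in law, as $m\to+\infty$, to a probability measure
${\bf F}_r$ on $\rit^r$. The first marginal of ${\bf F}_r$ is the Tracy--Widom law $F_{TW}$.
\end{theo}

Let ${\bf F}_r{\bf\Theta}_r^{-1}$ be the image of ${\bf F}_r$ under the partial sum map
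${\bf\Theta}_r(u)=(u_1+\dots+u_k)_{1\leq k\leq r}$. We prove:

\begin{theo}
\label{theo:main}
Assume that $m\to+\infty$ and $m=o(n^{3/10})$, as $n\to+\infty$. Then, for every $r\geq 1$,
$$
\left(\frac{V_k(n,m)-kn/m-2k\sqrt n}{n^{1/2}m^{-2/3}}\right)_{1\leq k\leq r}
\Rightarrow{\bf F}_r{\bf\Theta}_r^{-1}.
$$
\end{theo}

This contains the main theorem of Breton and Houdr\'e \cite[Th.~4]{BH}, which has the same conclusion under the
stronger condition $m=o(n^{3/10}(\log n)^{-3/5})$. The case $r=1$ reads:

\begin{corol}
Under the same assumptions, $\big(V_1(n,m)-n/m-2\sqrt n\big)/\big(n^{1/2}m^{-2/3}\big)\Rightarrow F_{TW}$.
\end{corol}

The proof goes through a matrix model for the diagram which is exact for every $m$.
Let $v_1,v_2,\dots$ be independent vectors of $\mathbb{C}^m$ with independent standard complex Gaussian entries.
For integers $x\geq0$, consider the Wishart matrices
$$
W_0=0,\qquad W_x=v_1v_1^*+\dots+v_xv_x^*,
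$$
and their eigenvalues $\mu_1(x)\leq\dots\leq\mu_m(x)$. Each $\mu_k(x)$ is non-decreasing in $x$, and tends to infinity
almost surely since $W_x/x\to I$.

\begin{theo}
\label{theo:model}
Let $m\geq 1$ and $t>0$. Let $N$ be a Poisson variable with mean $mt$, independent of the letters, and let
$\ell_k=\max\{x\geq 0:\mu_k(x)<t\}$. Then
$$
\big(R_N^k+m-k\big)_{1\leq k\leq m}\stackrel{{\cal L}}{=}(\ell_k)_{1\leq k\leq m}.
$$
\end{theo}

For $m=1$, this is the description of a Poisson variable by exponential waiting times.

Two kinds of proofs of results such as Theorem~\ref{theo:main} are available.
The first one, used in \cite{BH} after Bodineau and Martin \cite{BM}, writes $V_k(n,m)$ as a maximum over
families of paths, replaces the letter counts by Brownian motions through the Koml\'os--Major--Tusn\'ady (KMT) theorem,
and invokes the identity in law between the resulting functionals and the GUE spectrum, which goes back to
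\cite{Ba,GTW}. The letter counts are dependent, and coupling them all at once is delicate (see \cite[Rem.~8]{BH}).
Deslandes and Houdr\'e \cite{DH} do so with a Kiefer process, and obtain the first row for
$m=o(n^{3/10}(\log n)^{-6/5})$. Giving the word a Poisson length would remove the dependence, but all three ingredients would remain.
The second kind rests on the asymptotic analysis of a correlation kernel, and reaches much larger alphabets.
Johansson \cite[Th.~1.7]{Johansson} treats the first row in this way. Dauvergne, Nica and Vir\'ag \cite{DNV} obtain
the joint limit of the top rows in the Poisson model, starting from a steepest descent analysis for
non-intersecting Bernoulli walks.

Our contribution is thus the proof rather than the range of $m$. It uses no path maximum, strong approximation or
Brownian functional, and no kernel asymptotics beyond Theorem~\ref{theo:GUE} itself. We check that
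$W_x=xI+\sqrt x\,H+O(m)$ in norm, with $H$ a GUE matrix, and read the times $\ell_k$ off this formula.
The error is negligible when $m=o(n^{1/2}m^{-2/3})$, which is the assumption of Theorem~\ref{theo:main}.
The other results quoted are the RSK bijection with two standard determinantal formulas, Bartlett's decomposition,
the $L^1$ Berry--Esseen bound and Weyl's inequality. Each is stated where it is needed.

Several ideas are borrowed. Poissonizing the word, and returning to a fixed length by monotonicity, follows \cite{Johansson}.
The law of the spectrum after a rank one update is known \cite{FR,Def}. Dieker and Warren \cite{DW} use it, in determinantal form,
to match the eigenvalues of $(W_x)$ with the RSK shapes of an array of exponential variables. The passage to independent
walks in Section~\ref{sec:model} is the determinant expansion of Karlin and McGregor \cite{KM}.
Exchanging space and time to turn exponential walks into Poisson particles is a familiar device (see \cite{J00,DF}), and a related
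duality between continuous and discrete ensembles is in \cite{BO}. Theorem~\ref{theo:model} belongs to this circle of ideas. We have not
found it stated in this form, and we prove it in full. Finally, the Gaussian limit of $W_x$ for fixed $m$ is classical (see \cite{Doumerc}).

Theorem~\ref{theo:main} is deduced from Theorem~\ref{theo:model} in Section~\ref{sec:main}, and Theorem~\ref{theo:model} is
proved in Section~\ref{sec:model}. Section~\ref{sec:remarks} comments on non-uniform letters.


\section{Proof of Theorem \ref{theo:main}}
\label{sec:main}

Below, $\|\cdot\|$ is the operator norm, and $Y_n=O_\pp(c_n)$ (resp.\ $o_\pp(c_n)$) means that $Y_n/c_n$ is tight
(resp.\ tends to $0$ in probability). By Weyl's inequality, the $k$th eigenvalues of two Hermitian matrices $A$ and $B$ differ by at most $\|A-B\|$.
By Theorem~\ref{theo:GUE}, applied to $H$ and to $-H$, a GUE matrix satisfies $\|H\|=O_\pp(\sqrt m)$.

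\medskip
{\bf Gaussian approximation.}

\begin{lemme}
\label{lemme:coupling}
Let $x\geq m$ be integers depending on $n$, with $m\to+\infty$. Then $W_x$ can be coupled with an $m\times m$ GUE matrix $H$ so that
$$
\|W_x-xI-\sqrt x\,H\|=O_\pp(m).
$$
In particular, $\|W_x-xI\|=O_\pp(\sqrt{xm})$.
\end{lemme}

\noindent{\bf Proof.}
The Gram--Schmidt process, applied to the rows of the matrix $(v_1,\dots,v_x)$, gives Bartlett's decomposition (see \cite{Goodman}):
$$
W_x\stackrel{{\cal L}}{=}(D+L)(D+L)^*,\qquad D=\diag(\sqrt{\gamma_1},\dots,\sqrt{\gamma_m}).
$$
Here $L$ is strictly lower triangular with standard complex Gaussian entries, $\gamma_i$ is a sum of $y_i=x-i+1$ independent
mean one exponential variables, and the $\gamma_i$ and the entries of $L$ are independent.

By the $L^1$ Berry--Esseen bound (see \cite{Goldstein}), the standardized sum of $y$ {\it iid} variables with a finite third moment
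is at $L^1$-Wasserstein distance at most $c/\sqrt y$ from ${\cal N}(0,1)$, where $c$ depends only on their common law.
So, independently for each $i$ and independently of $L$, we can couple $\gamma_i$ with $g_i\sim{\cal N}(0,1)$ in such a way that
$\ee|\gamma_i-y_i-\sqrt{y_i}\,g_i|\leq c$. Set
$$
G=\diag(g_1,\dots,g_m),\qquad H=L+L^*+G.
$$
For each fourth root of unity $\omega$, the matrix $H_\omega=\omega L+\bar\omega L^*+G$ is GUE. Since
$4L=\sum_\omega\bar\omega H_\omega$ and $4G=\sum_\omega H_\omega$, both $\|L\|$ and $\|G\|$ are $O_\pp(\sqrt m)$.
Next, $0\leq x-y_i\leq m$ and $0\leq\sqrt x-\sqrt{y_i}\leq\sqrt m$, whence
$$
\|D^2-xI-\sqrt x\,G\|\leq\sum_{i=1}^m|\gamma_i-y_i-\sqrt{y_i}\,g_i|+m+\sqrt m\,\|G\|=O_\pp(m).
$$
As $x\geq m$, this also gives $\|D-\sqrt x\,I\|\leq x^{-1/2}\|D^2-xI\|=O_\pp(\sqrt m)$. Therefore each term on the right-hand side of
$$
(D+L)(D+L)^*-xI-\sqrt x\,H=(D^2-xI-\sqrt x\,G)+(D-\sqrt x\,I)L^*+L(D-\sqrt x\,I)+LL^*
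$$
has norm $O_\pp(m)$.
\CQFD

\medskip
{\bf Centering and scaling.}
Set
$$
\sigma=n^{1/2}m^{-2/3},\qquad b=\lfloor n/m+2\sqrt n\rfloor,\qquad \chi_k=\frac{n/m-\mu_k(b)}{\sigma}.
$$
The assumption $m=o(n^{3/10})$ means that $m=o(\sigma)$. It implies $b\sim n/m$, so that $b\geq m$ for large $n$ and
$\sqrt b\,m^{-1/6}\sim\sigma$. Moreover $|\sqrt{bm}-\sqrt n|\leq|bm-n|/\sqrt n=O(m)$, and so $b-2\sqrt{bm}=n/m+O(m)$.

Apply Lemma~\ref{lemme:coupling} with $x=b$, and let $\xi_1\geq\dots\geq\xi_m$ be the eigenvalues of the GUE matrix $-H$.
By Weyl's inequality,
$$
\mu_k(b)=b-\sqrt b\,\xi_k+O_\pp(m)=n/m-\sqrt b\,(\xi_k-2\sqrt m)+o_\pp(\sigma).
$$
Theorem~\ref{theo:GUE} then gives
\begin{equation}
\label{eq:chi}
(\chi_k)_{1\leq k\leq r}\Rightarrow{\bf F}_r.
\end{equation}

\medskip
{\bf Words of Poisson length.}
Fix reals $u_1,\dots,u_r$ such that $u_k$ is neither $0$ nor an atom of the $k$th marginal of ${\bf F}_r$.
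This excludes countably many values of each $u_k$. Set
$$
\Phi={\bf F}_r\Big(\prod_{k=1}^r[u_k,+\infty)\Big),\qquad
E(j)=\big\{R_j^k\geq n/m+2\sqrt n+u_k\sigma\ \mbox{ for all }k\leq r\big\},\quad j\geq 0.
$$
We claim that if $t=n/m+o(\sigma)$, and if $N$ is Poisson with mean $mt$ and independent of the letters, then
\begin{equation}
\label{eq:Poisson}
\pp(E(N))\to\Phi.
\end{equation}
Indeed, let $x_k=\lceil n/m+2\sqrt n+u_k\sigma\rceil+m-k$. By Theorem~\ref{theo:model}, for $n$ large,
$$
\pp(E(N))=\pp(\ell_k\geq x_k,\ k\leq r)=\pp(\mu_k(x_k)<t,\ k\leq r).
$$
Put $h_k=x_k-b=u_k\sigma+O(m)$. Since $u_k\neq0$, we eventually have $|h_k|\geq m$. Up to its sign, $W_{x_k}-W_b$ is distributed as
$W_{|h_k|}$, so Lemma~\ref{lemme:coupling} yields
$$
\|W_{x_k}-W_b-h_kI\|=O_\pp(\sqrt{\sigma m})=o_\pp(\sigma).
$$
By Weyl's inequality again, $\mu_k(x_k)-t=\sigma\big(u_k-\chi_k+o_\pp(1)\big)$, and \eqref{eq:Poisson} follows from \eqref{eq:chi}.

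\medskip
{\bf Words of fixed length.}
Let $\delta=n^{1/2}m^{1/6}$, and let $N_\pm$ be Poisson with means $n\pm\delta$, independent of the letters.
Since $\delta/m=o(\sigma)$, \eqref{eq:Poisson} applies to both $N_+$ and $N_-$. By Chebyshev's inequality,
$$
\pp(N_->n)+\pp(N_+<n)\leq 2n/\delta^2\to0.
$$
Inserting a letter adds a box to the diagram, so $E(j)\subset E(j+1)$. Hence
$$
\pp(E(N_-))-\pp(N_->n)\leq\pp(E(n))\leq\pp(E(N_+))+\pp(N_+<n),
$$
and $\pp(E(n))\to\Phi$. In view of the freedom in the choice of the $u_k$, this proves that
$$
\left(\frac{R_n^k-n/m-2\sqrt n}{\sigma}\right)_{1\leq k\leq r}\Rightarrow{\bf F}_r.
$$
Applying ${\bf\Theta}_r$ gives Theorem~\ref{theo:main}.
\CQFD

\begin{Rem}
{\rm
The upper bound on $m$ enters only as $m=o(\sigma)$. This one condition absorbs the error in Lemma~\ref{lemme:coupling},
the shift $m-k$ in Theorem~\ref{theo:model}, and the fluctuations of $W_x$ over a window of length $O(\sigma)$.
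No logarithm appears because the Gaussian approximation bears on the $m$ variables $\gamma_i$, and not on $m$ trajectories of length $n$.
The exponent $3/10$ is a limitation of the method, as \cite{Johansson,DNV} show.
}
\end{Rem}


\section{Proof of Theorem \ref{theo:model}}
\label{sec:model}

For $z\in\rit^m$, let $\Delta(z)=\det(z_i^{m-j})=\prod_{i<j}(z_i-z_j)$.

\medskip
{\bf Combinatorics.}
Fix a partition $\lambda$ of size $|\lambda|$ with at most $m$ parts, and set $l_k=\lambda_k+m-k$, so that $l_1>\dots>l_m\geq0$.
By the RSK bijection, exactly $f^\lambda s_\lambda(1,\dots,1)$ words have shape $\lambda$, where the number $f^\lambda$ of standard tableaux and
the Schur polynomial $s_\lambda$ are given by (see \cite{Fu,Stanley})
$$
f^\lambda=|\lambda|!\,\frac{\Delta(l)}{l_1!\cdots l_m!},\qquad s_\lambda(a)=\frac{\det(a_i^{l_j})}{\Delta(a)}.
$$
Since $s_\lambda$ is homogeneous of degree $|\lambda|$, the word of length $N$ has shape $\lambda$ with probability
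\begin{equation}
\label{eq:Charlier}
e^{-mt}\,s_\lambda(t,\dots,t)\,\frac{\Delta(l)}{l_1!\cdots l_m!}.
\end{equation}
These numbers add up to one, so it suffices to show that $\pp(\ell=l)$ is also given by \eqref{eq:Charlier}.

\medskip
{\bf Rank one updates.}
Let $\eta=(\eta_1,\dots,\eta_m)$ have independent mean one exponential entries. The next lemma restates the known transition
density of the spectrum (see \cite{FR,Def,DW}), whose short derivation we include.

\begin{lemme}
\label{lemme:step}
Let $B$ be a Hermitian matrix with eigenvalues $z_1>\dots>z_m$, and let $z'$ be the decreasingly ordered spectrum of $B-v_1v_1^*$.
Then $z'$ is almost surely simple and, for every antisymmetric Borel function $F$ on $\rit^m$ of at most polynomial growth,
$$
\ee\left[\frac{F(z')}{\Delta(z')}\right]=\frac{\ee[F(z-\eta)]}{\Delta(z)}.
$$
\end{lemme}

\noindent{\bf Proof.}
The squared moduli $w_1,\dots,w_m$ of the coordinates of $v_1$ in an orthonormal eigenbasis of $B$ are independent mean one exponential variables.
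The characteristic polynomial of $B-v_1v_1^*$ is
$$
Q(y)=\prod_j(y-z_j')=\prod_j(y-z_j)+\sum_iw_i\prod_{j\neq i}(y-z_j).
$$
Thus $\sum_i w_i=\sum_i(z_i-z_i')$ and $w_i=Q(z_i)/\prod_{j\neq i}(z_i-z_j)$. The $w_i$ are all positive exactly when
$Q(z_1),\dots,Q(z_m)$ have signs $+,-,+,\dots$, so $z'\mapsto w$ is a bijection from the region
\begin{equation}
\label{eq:interlace}
z_1>z_1'>z_2>z_2'>\dots>z_m>z_m'
\end{equation}
onto $(0,+\infty)^m$. It is the composition of three maps: from the roots of $Q$ to its coefficients, from these to the values $Q(z_i)$, and from these to $w$.
Their absolute Jacobians are $\Delta(z')$, $\Delta(z)$ and $\Delta(z)^{-2}$. Hence $z'$ has density
$e^{-\sum_i(z_i-z_i')}\Delta(z')/\Delta(z)$ on \eqref{eq:interlace}.

For almost every decreasing $z'$, the indicator of \eqref{eq:interlace} equals $\det(\ind_{z_j'<z_i})$. Indeed, this matrix is unitriangular under
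\eqref{eq:interlace}, and otherwise it has a zero row or two equal rows. Expanding the determinant and using the antisymmetry of $F$, we get
\begin{align*}
\Delta(z)\,\ee\left[\frac{F(z')}{\Delta(z')}\right]
&=\int_{z_1'>\dots>z_m'}F(z')\,e^{-\sum_i(z_i-z_i')}\det(\ind_{z_j'<z_i})\,dz'\\
&=\int_{\rit^m}F(z')\prod_ie^{-(z_i-z_i')}\ind_{z_i'<z_i}\,dz'=\ee[F(z-\eta)].
\end{align*}
\CQFD

\medskip
{\bf Independent walks.}
Let $T=l_1+1$. For $0\leq x\leq T$, let $C_x$ be the set of vectors of $\rit^m$ with exactly $\#\{k:l_k\geq x\}$ positive coordinates.
For $a\in(0,+\infty)^m$, let $z(x)$ be the decreasingly ordered spectrum of $\diag(a)-W_x$, and set
$$
p(a)=\pp\big(z(x)\in C_x\ \mbox{ for }0\leq x\leq T\big).
$$
The matrix $tI-W_x$ has $\#\{k:\ell_k\geq x\}$ positive eigenvalues, so $\pp(\ell=l)=p(t,\dots,t)$.
Also, $\det(tI-W_x)$ is a non-zero polynomial in the underlying real Gaussian variables, and so it almost surely does not vanish.
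By dominated convergence, $p$ is therefore continuous at $(t,\dots,t)$. It is now enough to prove that, for $a_1>\dots>a_m>0$,
\begin{equation}
\label{eq:goal}
p(a)=e^{-\sum_ia_i}\,s_\lambda(a)\,\frac{\Delta(l)}{l_1!\cdots l_m!}.
\end{equation}

Define $F_T=\ind_{C_T}\Delta$ and $F_{x-1}(z)=\ind_{C_{x-1}}(z)\,\ee[F_x(z-\eta)]$ for $1\leq x\leq T$.
The sets $C_x$ are symmetric, so each $F_x$ is antisymmetric, and of at most polynomial growth.
By Lemma~\ref{lemme:step} and backward induction on $x$,
$$
\pp\big(z(y)\in C_y\ \mbox{ for }x\leq y\leq T\ \big|\ v_1,\dots,v_x\big)=F_x(z(x))/\Delta(z(x)).
$$
Take $x=0$ and unfold the definition of $F_0$. Writing $S(x)=a-\eta^{(1)}-\dots-\eta^{(x)}$, with independent copies $\eta^{(j)}$ of $\eta$, we obtain
\begin{equation}
\label{eq:walks}
\Delta(a)\,p(a)=\ee\big[\Delta(S(T))\,;\ S(x)\in C_x\ \mbox{ for }0\leq x\leq T\big].
\end{equation}

\medskip
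{\bf Crossing times.}
The coordinates $S_1,\dots,S_m$ are independent, and the $a_i-S_i(x)$, $x\geq1$, are the points of a rate one Poisson process.
So the variables $K_i=\max\{x:S_i(x)>0\}$ are independent and Poisson with means $a_i$. The event in \eqref{eq:walks} says
that $K=(K_1,\dots,K_m)$ is a permutation of $l$, and it implies that $K_i<T$ for all $i$.

Given $K$, on this event, the $-S_i(T)$ are independent Gamma variables with shape parameters $T-K_i$, by lack of memory. Therefore
$$
\ee[S_i(T)^j\,|\,K]=(K_i-T)(K_i-T-1)\cdots(K_i-T-j+1),
$$
which is a monic polynomial of degree $j$ in $K_i$, the same for every $i$. The rows of $(S_i(T)^{m-j})_{i,j}$ are conditionally independent, so the
expectation can be taken inside the determinant, and column operations give $\ee[\Delta(S(T))\,|\,K]=\Delta(K)$.
Summing over the permutations $\pi$ of $\{1,\dots,m\}$, we turn \eqref{eq:walks} into
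$$
\Delta(a)\,p(a)=\sum_\pi\sgn(\pi)\,\Delta(l)\prod_{i=1}^m\frac{e^{-a_i}a_i^{l_{\pi(i)}}}{l_{\pi(i)}!}
=e^{-\sum_ia_i}\det(a_i^{l_j})\,\frac{\Delta(l)}{l_1!\cdots l_m!}.
$$
This is \eqref{eq:goal}, and Theorem~\ref{theo:model} is proved.
\CQFD


\section{Concluding remarks}
\label{sec:remarks}

Formula \eqref{eq:goal} also describes non-uniform words. Let the letters have probabilities $p_1,\dots,p_m>0$, and let the length of the word be Poisson with mean $\theta$.
The shape $\lambda$ then has as probability the right-hand side of \eqref{eq:goal} with $a_i=\theta p_i$. So Theorem~\ref{theo:model} holds for such words, with the same proof,
once $\ell_k$ is defined as the last time $x$ at which $\theta\diag(p_1,\dots,p_m)-W_x$ has at least $k$ positive eigenvalues.

We do not study the corresponding asymptotics here. For the first row they are the subject of a separate statement, \cite[Th.~6]{BH}.
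Deslandes and Houdr\'e \cite[Sec.~3]{DH} have shown by a counterexample that this statement needs a further hypothesis on the size of the alphabet,
and they propose one. For the other rows, the question raised at the end of \cite{BH} becomes, through the identity above, a question
on the top eigenvalues of a deformed Wishart matrix.


\begin{thebibliography}{99}

\bibitem{Ba} Yu.~Baryshnikov. GUEs and queues. {\it Probab. Theory Related Fields} 119 (2001), 256--274.

\bibitem{BM} T.~Bodineau, J.~Martin. A universality property for last-passage percolation paths close to the axis.
{\it Electron. Comm. Probab.} 10 (2005), 105--112.

\bibitem{BO} A.~Borodin, G.~Olshanski. The ASEP and determinantal point processes. {\it Comm. Math. Phys.} 353 (2017), 853--903.

\bibitem{BH} J.-C.~Breton, C.~Houdr\'e. Asymptotics for random Young diagrams when the word length and alphabet size simultaneously grow to infinity.
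{\it Bernoulli} 16 (2010), 471--492. Numbering refers to the revised version of arXiv:0812.3672.

\bibitem{DNV} D.~Dauvergne, M.~Nica, B.~Vir\'ag. Uniform convergence to the Airy line ensemble. arXiv:1907.10160.

\bibitem{Def} M.~Defosseux. Orbit measures, random matrix theory and interlaced determinantal processes.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 209--249.

\bibitem{DF} D.~Denisov, W.~FitzGerald. Ordered exponential random walks. arXiv:2205.02556.

\bibitem{DH} C.~Deslandes, C.~Houdr\'e. On the rate of convergence of the shape of Young diagrams associated with random words. arXiv:2212.01630.

\bibitem{DW} A.~B.~Dieker, J.~Warren. On the largest-eigenvalue process for generalized Wishart random matrices. {\it ALEA} 6 (2009), 369--376.

\bibitem{Doumerc} Y.~Doumerc. An asymptotic link between LUE and GUE and its spectral interpretation. arXiv:math/0204175.

\bibitem{FR} P.~J.~Forrester, E.~M.~Rains. Jacobians and rank 1 perturbations relating to unitary Hessenberg matrices. {\it Int. Math. Res. Not.} (2006).

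\bibitem{Fu} W.~Fulton. {\it Young Tableaux.} Cambridge University Press, 1997.

\bibitem{Goldstein} L.~Goldstein. Bounds on the constant in the mean central limit theorem. {\it Ann. Probab.} 38 (2010), 1672--1689.

\bibitem{Goodman} N.~R.~Goodman. Statistical analysis based on a certain multivariate complex Gaussian distribution (an introduction).
{\it Ann. Math. Statist.} 34 (1963), 152--177.

\bibitem{GTW} J.~Gravner, C.~A.~Tracy, H.~Widom. Limit theorems for height fluctuations in a class of discrete space and time growth models.
{\it J. Statist. Phys.} 102 (2001), 1085--1132.

\bibitem{J00} K.~Johansson. Shape fluctuations and random matrices. {\it Comm. Math. Phys.} 209 (2000), 437--476.

\bibitem{Johansson} K.~Johansson. Discrete orthogonal polynomial ensembles and the Plancherel measure. {\it Ann. of Math.} 153 (2001), 259--296.

\bibitem{KM} S.~Karlin, J.~McGregor. Coincidence probabilities. {\it Pacific J. Math.} 9 (1959), 1141--1164.

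\bibitem{Stanley} R.~P.~Stanley. {\it Enumerative Combinatorics}, vol.~2. Cambridge University Press, 1999.

\bibitem{TW94} C.~A.~Tracy, H.~Widom. Level-spacing distributions and the Airy kernel. {\it Comm. Math. Phys.} 159 (1994), 151--174.

\bibitem{TW01} C.~A.~Tracy, H.~Widom. On the distributions of the lengths of the longest monotone subsequences in random words.
{\it Probab. Theory Related Fields} 119 (2001), 350--380.

\end{thebibliography}

\end{document}
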